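\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Push}{\mathcal{P}}

\begin{document}

\title[Lefschetz fibrations without sections]
{Lefschetz fibrations without sections, \\ via the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Hamada that a symplectic
Lefschetz fibration over the $2$--sphere need not have a section. The proof
requires neither a list of vanishing cycles nor a computer. In every genus
$g\geq5$, it yields infinitely many fibrations that have pseudosections, but no
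sections and no multisections with spherical components. The same method shows
that the fiber class need not be primitive and that $2$--sections need not exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Must a Lefschetz fibration over the $2$--sphere have a section? This old
question, Problem~2.22 of the K3 list \cite{K3}, was recently settled by Baykur
and Hamada \cite{BH}, who found counterexamples of genus $7$ and $9$. They build
two factorizations with $48$ Dehn twists each, read off group presentations from
the curves, and verify with GAP that a certain word survives in a nilpotent
quotient, of class $5$ and $2$ respectively. We prove their main theorem without
any of these computations, in the following stronger form.

\begin{mainthm}\label{thm:a}
For every $g\geq5$ there are infinitely many genus--$g$ symplectic Lefschetz
fibrations $f\colon X\to S^2$ that admit pseudosections, and for which $f\circ u$
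has degree zero for every map $u\colon S^2\to X$. In particular, these fibrations
have no sections, and none of their multisections has a spherical component.
\end{mainthm}

Here a \emph{pseudosection} is a smoothly embedded closed oriented surface whose
algebraic intersection number with a fiber is $1$. A \emph{multisection} of
degree $d$, or \emph{$d$--section}, is an embedded surface, possibly
disconnected, on which $f$ restricts to a $d$--fold simple branched covering with
positive branch points. Each of its components has positive degree over the base,
so the second sentence of the theorem follows from the first. The cases $g=7,9$
contain the main theorem of \cite{BH}.

Baykur and Hamada also ask whether a $2$--section always exists, and record as
open whether the fiber class is always primitive \cite[Section~4.4]{BH}. For
achiral fibrations, Gompf \cite{Gompf} showed that the fiber class can be
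divisible. A few more lines of our argument answer both questions.

\begin{mainthm}\label{thm:b}
For every $g\geq5$ there is a genus--$g$ symplectic Lefschetz fibration
$X\to S^2$ whose fiber has intersection number divisible by $g-1$ with every
class in $H_2(X;\Z)$. In particular, it has no $2$--section.
\end{mainthm}

The idea is to choose the quotient group first and the vanishing cycles
afterwards. We fix a surjection $\rho$ from the fundamental group of the fiber
onto the integral Heisenberg group, and allow only vanishing cycles that $\rho$
kills. By Section~\ref{sec:sections}, it suffices to find a positive word in
their twists that pushes a marked point along a loop with nontrivial central
image. In Section~\ref{sec:construction} we take $\rho$ to extend over a
handlebody. One positive relation, coming from a branched double cover, then
lets us use negative twists as well, and a classical theorem of Luft \cite{Luft}
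reduces the problem to one about automorphisms of a free group. That problem is
solved in Section~\ref{sec:calculations}.

Several ingredients come from earlier work. The obstruction in
Lemma~\ref{lem:obstruction} is that of \cite[Section~2]{BH}, and we reprove the
part we need; see also the criterion of Hillman and Pedrotti \cite{HP}. The
class--$2$ quotient in \cite{BH} suggested the Heisenberg group. Passing to powers
of a factorization is also taken from there, as is the braid relation defined by
a branched cover of $S^2$, which serves a different purpose in
\cite[Section~2.4]{BH}. The relation we obtain from it is akin to those of
Matsumoto \cite{Matsumoto} and Korkmaz \cite{Korkmaz}. Exchanging a negative twist
for the rest of a positive relation is a standard device, as is controlling
$\pi_1$ through the choice of vanishing cycles; compare \cite{ABKP, Auroux}.
Lemma~\ref{lem:whitehead} imitates Whitehead's lemma in algebraic $K$--theory
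\cite[\S3]{Milnor}.

\smallskip
\noindent\textit{Conventions.}
Lefschetz fibrations have base $S^2$, closed connected fibers, and at least one
critical point; they are relatively minimal and all their nodes are positive. By
a theorem of Gompf, such a fibration of genus at least $2$ carries a symplectic
form that is positive on the fibers \cite[Section~10.2]{GS}.

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq5$ with a marked
point $p$, and $\pi=\pi_1(\Sigma,p)$. Curves on $\Sigma$ are simple, closed and
disjoint from $p$, and $t_c$ is the right-handed Dehn twist about $c$. By the
Birman exact sequence, the kernel of $\Mod(\Sigma,p)\to\Mod(\Sigma)$ consists of
the point-pushing maps $\Push_\gamma$, $\gamma\in\pi$. We label them so that
$\Push_\gamma$ acts on $\pi$ by $\alpha\mapsto\gamma\alpha\gamma^{-1}$. Standard
facts about mapping class groups can be found in \cite{FM}.

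\section{Sections and pseudosections}\label{sec:sections}

Suppose that $c_1,\dots,c_n$ are essential curves on $\Sigma$, with $n\geq1$, and
that
\begin{equation}\label{eq:word}
W=t_{c_1}\cdots t_{c_n}=\Push_\gamma\quad\text{in }\Mod(\Sigma,p).
\end{equation}
Then $W$ is trivial in $\Mod(\Sigma)$, so it is the monodromy factorization of a
Lefschetz fibration $f\colon X\to S^2$ with fiber $\Sigma$.

\begin{lem}\label{lem:obstruction}
Let $d$ be an integer.
\begin{enumerate}
\item[(a)] Suppose that $\rho\colon\pi\to G$ is a homomorphism that kills every
$c_i$, and that $\rho(\gamma)$ is central in $G$. If $\deg(f\circ u)=d$ for some
$u\colon S^2\to X$, then $\rho(\gamma)^d=1$.
\item[(b)] There is a class $A\in H_2(X;\Z)$ with $A\cdot[\Sigma]=d$ if and only if
$d[\gamma]=0$ in $H_1(\Sigma;\Z)/\langle[c_1],\dots,[c_n]\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X^\circ$ be the complement of an open tubular neighborhood of a regular
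fiber, and let $\mu$ be a meridian of that fiber. We obtain $X^\circ$ from
$\Sigma\times D^2$ by attaching $2$--handles along the $c_i$, so
$\pi_1(X^\circ)=\pi/\langle\!\langle c_1,\dots,c_n\rangle\!\rangle$. The boundary
of $X^\circ$ is the mapping torus of $W$, and the loop that $p$ traces in it
bounds the disk $\{p\}\times D^2$. An isotopy from $W$ to the identity identifies
this mapping torus with $\Sigma\times S^1$ and drags $p$ along $\gamma^{\pm1}$.
Thus the loop represents $\mu\gamma^{\pm1}$, and so $\mu=\gamma^{\mp1}$ in
$\pi_1(X^\circ)$.

For (a), make $u$ transverse to the removed fiber and delete small disks around
the intersection points. The remaining planar surface shows that a product of
conjugates of $\mu^{\pm1}$, with exponents adding up to $d$, is trivial in
$\pi_1(X^\circ)$. Now apply $\rho$.

For (b), use the exact sequence
$H_2(X)\to H_2(X,X^\circ)\cong\Z\to H_1(X^\circ)$. Its first map is intersection
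with the fiber, and its second map sends $1$ to $[\mu]$.
\end{proof}

\section{Construction of positive factorizations}\label{sec:construction}

Let $H$ be the integral Heisenberg group. It is generated by $x$ and $y$, the
commutator $z=[x,y]$ is central and has infinite order, and
$H/\langle z\rangle\cong\Z^2$. From now on $G$ denotes either $H$ or a finite
cyclic group. In the cyclic case, which is needed only for Theorem~\ref{thm:b},
$x$ is a generator and $y=1$.

\subsection{Handle systems}

A \emph{Nielsen move} on a tuple of group elements exchanges two entries, inverts
an entry, or multiplies one entry by another.

\begin{lem}\label{lem:nielsen}
Let $k\geq4$. By Nielsen moves,
\begin{enumerate}
\item[(a)] every $k$--tuple in $G$ can be given last entry $1$;
\item[(b)] every generating $k$--tuple can be turned into $(x,y,x,y,1,\dots,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=H$. Row reduction in $\Z^2$ moves all entries after the second into
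$\langle z\rangle$, and Euclid's algorithm then makes all entries after the third
trivial. If the tuple generates, we can also make the first two entries $xz^i$
and $yz^j$. These have commutator $z$, so they generate $H$. For cyclic $G$,
Euclid's algorithm makes all entries after the first trivial. In both cases we
have (a), and in (b) we may assume that the first two entries generate $G$.
Nielsen moves can change an entry arbitrarily when the other entries generate. So
we change the last $k-2$ entries to $x,y,1,\dots,1$, and then the first two to
$x,y$.
\end{proof}

Write $\Sigma$ as the boundary of a handlebody $V$, and let $F=\pi_1(V,p)$, a
free group of rank $g$. A \emph{meridian} is an essential curve on $\Sigma$ that
bounds a disk in $V$. The twist about a meridian extends over $V$ and acts
trivially on $F$.

A \emph{handle system} is a decomposition of $V$ into a ball, whose boundary
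contains $p$, and $g$ oriented $1$--handles. It determines a basis
$v_1,\dots,v_g$ of $F$ and meridians $m_1,\dots,m_g$. Every nonseparating meridian
is the $m_1$ of some handle system. Nielsen moves on the basis are realized by
exchanging, reversing and sliding handles, and a move not involving $v_i$ leaves
$m_i$ unchanged. In particular, every basis of $F$ comes from a handle system.

\begin{thm}[Luft \cite{Luft}; see also \cite{Hensel}]\label{thm:luft}
If an element of $\Mod(\Sigma)$ extends over $V$ and induces the trivial outer
automorphism of $F$, then it lies in the group generated by the twists about
meridians.
\end{thm}

Nonseparating meridians suffice here. Indeed, a separating meridian $m$ has a
side of genus at least $2$, where we can take $m_1$ and $m_2$ to lie. The curves
$m,m_1,m_2$ and their band sum bound a four-holed sphere. In the resulting
lantern relation, the six curves other than $m$ are nonseparating meridians.

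\subsection{Inverting Dehn twists}

Fix a surjection $\rho\colon F\to G$, and write $\rho$ also for the composite
$\pi\to F\to G$. Call a curve \emph{null} if $\rho$ kills it. Meridians are null.
The twist about a curve $c$ alters a based loop by inserting conjugates of
$c^{\pm1}$, so it preserves every homomorphism on $\pi$ that kills $c$. In
particular, twists about null curves preserve $\rho$.

Let $M\subset\Mod(\Sigma,p)$ be the \emph{monoid} generated by the right-handed
twists about null curves and the maps $\Push_\nu$ with $\rho(\nu)=1$. Let
$U=M\cap M^{-1}$ be its group of units, which contains these $\Push_\nu$. We use
two properties of $U$.
\begin{enumerate}
\item[(U1)] If a product of elements of $M$ lies in $U$, then so does each factor.
\item[(U2)] If null curves $c$ and $c'$ meet transversely in one point and
$t_c\in U$, then $t_{c'}\in U$.
\end{enumerate}
The first follows from $\phi^{-1}=\psi(\phi\psi)^{-1}$ and
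$\psi^{-1}=(\phi\psi)^{-1}\phi$. For the second, conjugation by $t_ct_{c'}$ takes
$t_c$ to $t_{c'}$. It also permutes the generators of $M$, and so preserves $U$.

\begin{lem}\label{lem:seed}
If a handle system has $\rho(v_g)=1$, then $t_{m_g}\in U$.
\end{lem}

\begin{proof}
The images of $v_1,\dots,v_{g-1}$ generate $G$. By Lemma~\ref{lem:nielsen}(b) we
may assume, without changing $m_g$, that
\[
(\rho(v_1),\dots,\rho(v_g))=(x,y,x,y,1,\dots,1).
\]

Let $C$ be a closed surface of genus $2$, and choose a simple branched cover
$C\to S^2$ of degree $2g-6\geq4$. Let $B\subset C$ be a regular fiber of this
cover. As a point of $S^2$ circles a branch value, its preimage moves by a half
twist along an arc joining two points of $B$. All these half twists have the same
handedness, and the product of the standard loops around the branch values is
trivial. Taking inverses if necessary, we obtain a relation
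\[
\sigma_1\cdots\sigma_r=1
\]
among right-handed half twists in the mapping class group of $(C,B)$.

Choose a disk $D\subset C$ containing $B$ and the arc of $\sigma_1$. Let $q$ be the
double cover of $C$ that is branched at $B$ and trivial over $C\setminus D$. It
consists of two copies of $C\setminus D$, joined by a surface $R=q^{-1}(D)$ of genus
$g-4\geq1$ with two boundary components. Hence it has genus $g$. The preimage of
the arc of $\sigma_j$ is a curve $c_j$, and $\sigma_j$ lifts to $t_{c_j}$. The curve
$c_1$ is nonseparating in $R$.

Let $\lambda$ be the map from $\pi_1(C)$ to the free group
$F_2=\langle\xi,\eta\rangle$ that sends standard generators
$\alpha_1,\beta_1,\alpha_2,\beta_2$ to $\xi,1,\eta,1$. Lift the two handles of $C$
to both sheets, and add $g-4$ handles in $R$, the last with meridian $c_1$. This
identifies the cover with $\Sigma$, with $p\in R$ off the $c_j$, in such a way that
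$c_1=m_g$, and that $\lambda q_*$ kills every $m_i$ and sends $(v_1,\dots,v_g)$ to
$(\xi,\eta,\xi,\eta,1,\dots,1)$. Therefore $\rho$ factors through $\lambda q_*$.
Since $q_*$ kills every $c_j$, these curves are null.

The product $t_{c_1}\cdots t_{c_r}$ covers a map isotopic to the identity relative
to $B$, so it is isotopic to a deck transformation of $q$. Hence
$(t_{c_1}\cdots t_{c_r})^2=\Push_\nu$ for some $\nu\in\pi$. Each twist on the left
preserves the surjection $\lambda q_*\colon\pi\to F_2$. So $\lambda q_*(\nu)$ is
central in $F_2$, and therefore trivial. Thus $\rho(\nu)=1$, and (U1) gives
$t_{c_1}\in U$.
\end{proof}

Given any basis $v_1,\dots,v_g$ of $F$ with $\rho(v_g)=1$, consider the automorphism
that sends $v_1$ to $v_1v_g$ and fixes the other $v_i$. Let $E\subset\Aut(F)$ be the
group generated by these automorphisms, for all such bases.

\begin{lem}\label{lem:units}
\leavevmode
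\begin{enumerate}
\item[(a)] The twist about every nonseparating meridian lies in $U$.
\item[(b)] Every element of $E$ is induced by an element of $U$ that extends
over $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a handle system has $\rho(v_g)=1$. Any curve $l$ that runs once over
the last handle, and over no other, is null and meets $m_g$ once. So $t_l\in U$ by
Lemma~\ref{lem:seed} and (U2).

(a) Take a handle system in which the given meridian is $m_1$. By
Lemma~\ref{lem:nielsen}(a), applied to $\rho(v_2),\dots,\rho(v_g)$, we may assume
$\rho(v_g)=1$. Choose $l$ as above, and let $m'$ be a band sum of $m_g$ and $m_1$
along an arc missing $l$ and $p$. Then $m'$ is null and meets $l$ once, so
$t_{m'}\in U$. The curves $m_g,l,m'$ form a chain. Its regular neighborhood is
bounded by $m_1$ and one other curve $m''$, which is null because all three
curves of the chain are. The chain relation
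\[
(t_{m_g}t_l\,t_{m'})^4=t_{m_1}t_{m''}
\]
and (U1) give $t_{m_1}\in U$.

(b) The generator $v_1\mapsto v_1v_g$ is induced by the diffeomorphism of $V$ that
slides a foot of the first handle once over the last handle, along a simple loop
missing $p$. On $\Sigma$ this slide is $t_l\,t_{l'}^{-1}$ times a power of
$t_{m_1}$, where $l$ and $l'$ are the parallel copies of the loop on the two sides
of the foot. All three twists lie in $U$.
\end{proof}

\subsection{From automorphisms to factorizations}

\begin{prop}\label{prop:realize}
Suppose that conjugation by $w\in F$ lies in $E$, and that $\rho(w)\neq1$. Then
there is a factorization \eqref{eq:word} in which every $c_i$ is null and
$\rho(\gamma)=\rho(w)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:units}(b), some $\phi\in U$ extends over $V$ and acts on $F$ as
conjugation by $w$. By Theorem~\ref{thm:luft} and the Birman exact sequence,
$\phi=\tau\,\Push_\delta$, where $\delta\in\pi$ and $\tau$ is a product of twists
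about nonseparating meridians and their inverses. Lemma~\ref{lem:units}(a) gives
$\tau\in U$, so $\Push_\delta\in U$. As $\tau$ acts trivially on $F$ and $F$ has
trivial center, $\delta$ maps to $w$ in $F$.

Now write $\Push_\delta$ as a word in the generators of $M$, and move all its
point-pushing factors to the right. This gives $\Push_\delta=W\Push_\nu$, where
$\rho(\nu)=1$ and $W$ is a product of right-handed twists about null curves. Thus
$W=\Push_\gamma$ for $\gamma=\delta\nu^{-1}$, and $\rho(\gamma)=\rho(w)$. Twists about
inessential curves are trivial in $\Mod(\Sigma,p)$ and can be omitted. At least
one twist remains, since $\gamma\neq1$.
\end{proof}

\section{Calculations}\label{sec:calculations}

\subsection{Inner automorphisms}

Let $K=\{\kappa\in\Aut(F):\rho\circ\kappa=\rho\}$. This group contains $E$, and it
permutes the generators of $E$ by conjugation, so $E$ is normal in $K$. Reordering
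and inverting basis elements, we see that $E$ contains every automorphism that
multiplies one member of a basis, on either side, by another member lying in
$\ker\rho$, or by its inverse.

Suppose that two members $e,e'$ of a basis of $F$ lie in $\ker\rho$. Let $L$ be the
subgroup generated by the other members, so that $\rho(L)=G$. For $s,t\in L$ define
\[
\theta_e(s,t)\colon e\mapsto s^{-1}e\,t,\qquad\text{fixing $e'$ and $L$.}
\]
Then $\theta_e\colon L\times L\to\Aut(F)$ is a homomorphism, and $\theta_e(s,t)\in K$
when $\rho(s)=\rho(t)$. Define $\theta_{e'}$ in the same way.

\begin{lem}\label{lem:whitehead}
If $\rho(s)=\rho(t)$, the class of $\theta_e(s,t)$ in $K/E$ depends only on
$\rho(s)$. The resulting homomorphism $\chi_e\colon G\to K/E$ equals $\chi_{e'}$ and
has abelian image.
\end{lem}

\begin{proof}
Let $\nu\in L\cap\ker\rho$. Replacing $e'$ by $e'\nu$ gives another basis, so $E$
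contains $e\mapsto e\,e'\nu$ as well as $e\mapsto e\,e'^{-1}$. Hence it contains
their composite $\theta_e(1,\nu)$, and by symmetry $\theta_e(\nu,1)$. This proves
the first statement.

The three changes of basis
\[
(e,e')\to(ee',e')\to(ee',e^{-1})\to(e',e^{-1})
\]
show that $E$ contains the automorphism $e\mapsto e'$, $e'\mapsto e^{-1}$ fixing
$L$. It conjugates $\theta_e(s,s)$ to $\theta_{e'}(s,s)$, so $\chi_e=\chi_{e'}$.
Finally, $\theta_e(s,s)$ commutes with $\theta_{e'}(t,t)$ for all $s,t\in L$, so the
common image of $\chi_e$ and $\chi_{e'}$ is abelian.
\end{proof}

\begin{prop}\label{prop:inner}
Let $G=H$, and define $\rho$ on a basis of $F$ by
\[
(\rho(v_1),\dots,\rho(v_g))=(x,y,x,y,z,1,\dots,1).
\]
Then conjugation by $w=v_5$ lies in $E$.
\end{prop}

\begin{proof}
For $i\neq5$, let $\kappa_i$ send $v_i$ to $w^{-1}v_iw$ and fix the other basis
elements. The product of the $\kappa_i$ is conjugation by $w^{-1}$, so it suffices
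to show that each $\kappa_i$ lies in $E$.

Exchanging $(v_1,v_2)$ with $(v_3,v_4)$ if necessary, we may assume
$i\notin\{1,2\}$. Choose $s\in\{1,v_1,v_2\}$ with $\rho(s)=\rho(v_i)$, and choose
$j\in\{3,4\}$ different from $i$. Form a new basis by replacing $v_i$ and $v_j$ with
\[
e=v_is^{-1}\qquad\text{and}\qquad e'=v_jv_{j-2}^{-1},
\]
both of which lie in $\ker\rho$. In this basis $\kappa_i=\theta_e(w,sws^{-1})$. Since
$z$ is central, $\rho(w)=\rho(sws^{-1})=z$. By Lemma~\ref{lem:whitehead}, the class
of $\kappa_i$ in $K/E$ is $\chi_e(z)=[\chi_e(x),\chi_e(y)]=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:a}}

Propositions~\ref{prop:inner} and~\ref{prop:realize} give a factorization
$W=t_{c_1}\cdots t_{c_n}=\Push_\gamma$ and a homomorphism $\rho\colon\pi\to H$ with
$\rho(c_i)=1$ for all $i$ and $\rho(\gamma)=z$. The Lefschetz fibration defined by
$W$ is symplectic, so its fiber class is not torsion. By Poincar\'e duality, some
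integral class has intersection number $r>0$ with the fiber.
Lemma~\ref{lem:obstruction}(b) then gives
\[
r[\gamma]=0\quad\text{in }H_1(\Sigma;\Z)/\langle[c_1],\dots,[c_n]\rangle.
\]

For $k\geq1$, let $f_k\colon X_k\to S^2$ be the genus--$g$ symplectic Lefschetz
fibration defined by $W^{kr}=\Push_{\gamma^{kr}}$. Its vanishing cycles are again
the $c_i$, and $\rho(\gamma^{kr})=z^{kr}$ is central of infinite order. By
Lemma~\ref{lem:obstruction}(a), $f_k\circ u$ has degree zero for every
$u\colon S^2\to X_k$.

Since $[\gamma^{kr}]=0$ in the quotient above, Lemma~\ref{lem:obstruction}(b) gives
$A\in H_2(X_k;\Z)$ with $A\cdot[\Sigma]=1$. Every such class is represented by a
smoothly embedded oriented surface, and this surface is a pseudosection. Finally,
$X_k$ has Euler characteristic $4-4g+krn$, so no two of the $X_k$ are
homeomorphic.\qed

\subsection{Epilogue: divisible fibers}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
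Let $G$ be cyclic of order $g-1$, and set $\rho(v_1)=x$ and $\rho(v_i)=1$ for
$i\geq2$. Conjugation by $v_1^{-1}$ is the product of the $g-1$ automorphisms
$\theta_{v_i}(v_1,v_1)$, $i\geq2$. By Lemma~\ref{lem:whitehead}, each of them has
class $\chi_{v_2}(x)$ in $K/E$. Their product has class $\chi_{v_2}(x^{g-1})=1$, so
it lies in $E$. Proposition~\ref{prop:realize} now gives a factorization
\eqref{eq:word} with null $c_i$ and $\rho(\gamma)=x$. If $A\cdot[\Sigma]=d$ in the
resulting fibration, then $x^d=1$ by Lemma~\ref{lem:obstruction}(b), so $g-1$
divides $d$. A $2$--section would give $d=2$, whereas $g-1\geq4$.
\end{proof}

The examples of \cite{BH} have virtues that ours lack: they are explicit, have
signature zero, and start from only $48$ singular fibers. We have not controlled
the signature or the number of singular fibers. Our argument also uses five
handles, which leaves the following question.

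\begin{question}
What is the least genus of a Lefschetz fibration over $S^2$ with no section?
\end{question}

\end{document}
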